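# Short proofs of Calabi affine maximality and of the answers to the centroaffine Bernstein problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the three main theorems of Sun, Xing and Xu (arXiv:2601.10125). Strict stability and global maximality of Calabi extremal surfaces follow together from the arithmetic–geometric mean identity for two numbers. The complete centroaffine examples follow from one linear-algebra computation. The same arguments answer the five centroaffine Bernstein problems in every dimension and show that Calabi stability fails in every dimension $n\ge3$.

## 1. Introduction

### Conventions

Let $x:M^n\to\mathbb R^{n+1}$ be a smooth immersion with a transversal field $Y$. Write
$$\partial_i\partial_jx=\Gamma_{ij}^k\,\partial_kx+h_{ij}Y,$$
and assume that $h$ is positive definite. The hypersurface is called *Calabi* if $Y=(0,\dots,0,1)$, *hyperbolic centroaffine* if $Y=x$, and *elliptic centroaffine* if $Y=-x$. Its area $V$ is the volume of $h$.

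The Tchebychev field is $T=\frac1n h^{ij}(\Gamma_{ij}^k-\hat\Gamma_{ij}^k)\partial_k$, where $\hat\Gamma$ is the Levi-Civita connection of $h$. We use its standard expression (see [7, (2.14)] and [6, (2.6)])
$$nT=\operatorname{grad}\tau,\qquad \tau=\log\frac{|\det(\partial_1x,\dots,\partial_nx,Y)|}{\sqrt{\det h}}. \tag{1}$$
The hypersurface is *extremal* if $\Delta\tau=0$. This is the Euler–Lagrange equation of $V$. *Euclidean completeness* refers to the metric induced by an inner product on $\mathbb R^{n+1}$.

On a Calabi hypersurface $x=(x_1,\dots,x_n,f)$, the functions $x_1,\dots,x_n$ are local coordinates everywhere. In these coordinates $h=D^2f$ and $\tau=-\frac12\log\det D^2f$.

### The theorems

In Theorem A, $M$ is any compact connected piece of a Calabi surface, with piecewise smooth boundary. It need not be a single graph. Call a function *clamped* if it and its differential vanish on $\partial M$.

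We consider variations that fix the boundary and the tangent planes along it, for example compactly supported ones. After reparametrization, such a variation has the form $(x_1,x_2,f_s)$ for small $s$, with $f_s-f$ clamped. The $Y$-component of its variation field is $\dot f=\partial_sf_s|_{s=0}$.

**Theorem A** ([5, Theorems 1.1 and 3.2]). *Let $(x_1,x_2,f)$ be a Calabi extremal surface.*

1. *Every such variation with $\dot f\not\equiv0$ has $V''(0)<0$.*
2. *If $D^2\tilde f>0$ and $\tilde f-f$ is clamped, then $V(\tilde f)\le V(f)$, with equality only for $\tilde f=f$.*

**Theorem B** ([5, Theorem 1.2]). *Put $F_\pm(u)=\int_0^u e^{\pm t^2}\int_0^t e^{\mp s^2}\,ds\,dt$, and define $x:\mathbb R^2\to\mathbb R^3$ by*
$$x_1=\int_0^{u_1}e^{t^2}dt,\qquad x_2=\int_0^{u_2}e^{-t^2}dt,\qquad x_3=F_+(u_1)+F_-(u_2).$$

1. *The surface $x$ is Calabi extremal (hence maximal) and Euclidean complete. Its Calabi metric is flat and complete, and $|T|$ is nonconstant.*
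2. *The hypersurface $e^t(1,x_1,x_2,x_3+t)$ in $\mathbb R^4$ is elliptic centroaffine extremal. Its centroaffine metric is flat and complete, and $|T|$ is nonconstant.*

**Theorem C** ([5, Theorem 1.3]). *Each of the surfaces*

1. $x_3=1/x_1+x_1(\log x_1-\log x_2)$, *with* $x_1,x_2>0$,
2. $x_2^{1-\alpha}x_3^{1+\alpha}-x_1^2=1$, *with* $x_2,x_3>0$ *and* $0<\alpha<1$,

*is hyperbolic centroaffine extremal, has curvature $-1$, and is both centroaffine complete and Euclidean complete. After a linear change of coordinates it is a graph over $\mathbb R^2$. Moreover, $|T|$ is nonconstant.*

Theorems B and C answer the five problems of Li, Li and Simon [4]. Problems III and V were first answered by Lei, Xu and Zhao [3].

### Previous proofs and what is new

The theorems and the examples are due to Sun, Xing and Xu. The only proofs I know are those in [5]. The later papers [6, 7] treat other examples and rigidity questions. The new contribution here is the following simplification.

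- **Theorem A.** The proof of part 1 in [5] starts from Gao's second variation formula. It transforms that formula using integration by parts, the Ricci identity, the Gauss equation and two trace-free decompositions. Strictness is attributed to an overdetermined system, and the proof of part 2 is omitted. We obtain both parts, with strictness, from the identity (3) below. We use neither a second variation formula nor curvature.
- **Theorems B and C.** In [5], Theorem B(2) relies on a product theorem from [3]. Theorem C is derived from a local classification that uses adapted frames, the Codazzi equations, Hiepko's theorem and a case analysis of ODEs. We replace all of this by one short lemma. We also prove the Euclidean completeness and graph assertions that [5] leaves to the reader.

We do not need, and do not reprove, the local classification theorems of [5]. Section 5 contains by-products, including the higher-dimensional instability, which concerns a case left open in [5, §3].

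Several ideas have precedents. Deducing maximality from concavity of a power of the determinant is classical for the equiaffine area [1, 8]. Fox [2] proves that in dimensions $n\le2$ the affine sphere maximizes centroaffine volume among hypersurfaces invariant under a cocompact group, and he computes the deficit. The first row of our lemma is the type II Calabi product of [3]. An ansatz of the same shape is used for a different surface in [7, §3], and our parametrizations in Theorem C are rescalings of those in [5].

## 2. Proof of Theorem A

We use the coordinates $x_1,x_2$, and subscripts on $f$ and $\varphi$ denote partial derivatives.

**The area deficit.** The Christoffel symbols of $h=D^2f$ are $\frac12f^{kl}f_{ijl}$, and $\partial_l\tau=-\frac12f^{ij}f_{ijl}$. Since $\Delta\tau=0$, every function $\varphi$ satisfies
$$f^{ij}\varphi_{ij}=\Delta\varphi-\langle d\tau,d\varphi\rangle=\operatorname{div}(\operatorname{grad}\varphi-\varphi\operatorname{grad}\tau). \tag{2}$$

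Take $\varphi=\tilde f-f$, and let $\mu_1,\mu_2>0$ be the eigenvalues of $D^2\tilde f$ relative to $D^2f$. The left side of (2) is $\mu_1+\mu_2-2$. The right side integrates to zero because $\varphi$ is clamped. Hence
$$V(f)=\int_M\frac{\mu_1+\mu_2}{2}\,dV,\qquad\text{whereas}\qquad V(\tilde f)=\int_M\sqrt{\mu_1\mu_2}\,dV.$$
Subtracting gives
$$\boxed{\;V(f)-V(\tilde f)=\frac12\int_M\big(\sqrt{\mu_1}-\sqrt{\mu_2}\big)^2\,dV.\;} \tag{3}$$

For $\tilde f=f_s$ we have $\mu_i=1+s\lambda_i+O(s^2)$ uniformly on $M$, where $\lambda_1,\lambda_2$ are the eigenvalues of $D^2\dot f$ relative to $D^2f$. So (3) gives
$$V''(0)=-\frac14\int_M(\lambda_1-\lambda_2)^2\,dV. \tag{4}$$

**Strictness.** Suppose that (3) or (4) vanishes, and put $\varphi=\tilde f-f$ or $\varphi=\dot f$ respectively. Then $\varphi$ is clamped and $D^2\varphi=\lambda D^2f$ for some function $\lambda$. By Stokes' theorem,
$$\int_M\lambda^2\det(D^2f)\,dx_1\wedge dx_2=\int_M d\varphi_1\wedge d\varphi_2=\int_{\partial M}\varphi_1\,d\varphi_2=0.$$
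Thus $\lambda=0$ and $D^2\varphi=0$. Since $\varphi$ is clamped, $\varphi=0$. ∎

## 3. One lemma for all the examples

Let $(N^{n-1},g)$ be a Riemannian manifold, $\gamma:N\to\mathbb R^{n+1}$ a smooth map, and $E$ a constant vector. Assume that
$$\delta:=|\det(\gamma,E,\partial_1\gamma,\dots,\partial_{n-1}\gamma)|>0,\qquad \partial_i\partial_j\gamma-g_{ij}Z\in\operatorname{span}\{\partial_k\gamma\},$$
where $Z=E$ or $Z=\gamma$. Put $\tau_0=\log(\delta/\sqrt{\det g})$.

Every Calabi hypersurface $(\xi,f(\xi))$ in $\mathbb R^n$ supplies such data, namely
$$\gamma=(1,\xi,f(\xi)),\qquad Z=E=(0,\dots,0,1),\qquad g=D^2f. \tag{5}$$
Here $\delta=1$ in the coordinates $\xi$, so $\tau_0$ is the function (1) of that Calabi hypersurface.

**Lemma.** *For each row of the table, $x=\rho(t)\gamma+\sigma(t)E$ is a centroaffine immersion of $\mathbb R\times N$ of the stated type, with*
$$h=dt^2+r(t)^2g,\qquad \tau=\tau_0+ct+\mathrm{const}.$$

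| Row | $Z$ | $\rho$ | $\sigma$ | Type | $r$ | $c$ |
|---|---|---|---|---|---|---|
| 1 | $E$ | $e^t$ | $te^t$ | elliptic | $1$ | $n+1$ |
| 2 | $E$ | $e^t$ | $e^{-t}$ | hyperbolic | $e^t/\sqrt2$ | $0$ |
| 3 | $\gamma$ | $\cosh t$ | $\sinh t$ | hyperbolic | $\cosh t$ | $0$ |

*Consequently $x$ is extremal if $\Delta_g\tau_0=0$, the metric $h$ is complete if $g$ is complete, and*
$$n^2|T|^2=c^2+r^{-2}|d\tau_0|_g^2. \tag{6}$$

*Proof.* The Wronskian $W=\rho\sigma'-\rho'\sigma$ equals $e^{2t}$, $-2$ and $1$ in the three rows. Therefore
$$|\det(x,\partial_tx,\partial_1x,\dots,\partial_{n-1}x)|=|W|\rho^{n-1}\delta>0, \tag{7}$$
so $x$ is an immersion transversal to its position vector.

Write $\equiv$ for equality modulo its tangent space. We have $\partial_i\gamma\equiv0$, and
$$W\gamma=\sigma'x-\sigma\,\partial_tx\equiv\sigma'x,\qquad WE=\rho\,\partial_tx-\rho'x\equiv-\rho'x.$$
Hence $\rho Z$ is congruent to $-x$, $\frac12e^{2t}x$ and $(\cosh^2t)\,x$ in the three rows. In each case $\rho Z\equiv r^2Y$. Also $\partial_t^2x=2\partial_tx-x$ in row 1, and $\partial_t^2x=x$ in rows 2 and 3. Thus
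$$\partial_t^2x\equiv Y,\qquad \partial_t\partial_ix=\rho'\partial_i\gamma\equiv0,\qquad \partial_i\partial_jx\equiv g_{ij}\,\rho Z\equiv r^2g_{ij}Y.$$
This is the formula for $h$. Dividing (7) by $\sqrt{\det h}=r^{n-1}\sqrt{\det g}$ gives the formula for $\tau$, and (6) follows.

Since $cr'=0$ in every row,
$$\Delta_h\tau=(n-1)\,c\,r'/r+r^{-2}\Delta_g\tau_0=r^{-2}\Delta_g\tau_0.$$

Finally, along a curve of finite $h$-length, $t$ is bounded and so $r$ is bounded away from zero. The projection of the curve to $N$ then has finite $g$-length. If $g$ is complete, the curve stays in a compact set. ∎

## 4. Proofs of Theorems B and C

**Proof of Theorem B.** Write $x_3=f(x_1,x_2)$. The chain rule gives $f_1=\int_0^{u_1}e^{-s^2}ds$ and $f_2=\int_0^{u_2}e^{s^2}ds$. Hence
$$D^2f=\operatorname{diag}\big(e^{-2u_1^2},e^{2u_2^2}\big),\qquad h=du_1^2+du_2^2,\qquad \tau=u_1^2-u_2^2.$$
So $h$ is flat and complete, $\tau$ is harmonic, and $|T|^2=u_1^2+u_2^2$.

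The functions $F_\pm$ are even and nonnegative. Moreover $F_-(t)\to\infty$ as $t\to\infty$, because for $t>0$
$$F_-'(t)\ge e^{-t^2}\int_0^t\frac st\,e^{s^2}ds=\frac{1-e^{-t^2}}{2t}.$$
Since $|x_1|\ge|u_1|$ and $x_3\ge F_-(u_2)$, the immersion is proper and hence Euclidean complete. This proves part 1.

Part 2 is row 1 of the lemma with the data (5). It gives $h=dt^2+du_1^2+du_2^2$ and $9|T|^2=16+4(u_1^2+u_2^2)$. ∎

**Proof of Theorem C.** Suppose that every line parallel to a fixed vector $v$ meets a hypersurface exactly once, and transversally. By the implicit function theorem, the hypersurface is then a smooth entire graph in linear coordinates with last axis $v$. In particular it is closed, and hence Euclidean complete. For each surface we apply the lemma and then exhibit $v$.

*Surface 1.* We treat all $n\ge2$ at once. In (5) take $f=-\sum_{i=1}^{n-1}\log\xi_i$, and put $\xi_i=e^{u_i}$. Then $g=\sum du_i^2$ is complete and $\tau_0=\sum u_i$ is harmonic. Row 2 parametrizes the hypersurface
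$$\Phi:=x_{n+1}-\frac1{x_1}-x_1\sum_{i=2}^n\log\frac{x_1}{x_i}=0,\qquad x_1,\dots,x_n>0, \tag{8}$$
which is surface 1 when $n=2$. By the lemma it is hyperbolic and extremal. Its metric $dt^2+\frac12e^{2t}\sum du_i^2$ is complete with curvature $-1$, and $n^2|T|^2=2(n-1)e^{-2t}$.

Take $v=(1,\dots,1)$. Each line parallel to $v$ meets $\{x_1,\dots,x_n>0\}$ in a half-line. On it, with $q_i=x_1/x_i$,
$$\partial_v\Phi=1+x_1^{-2}+\sum_{i=2}^n(q_i-1-\log q_i)>1.$$
At the finite end of the half-line, $\Phi\to-\infty$. If $x_1\to0$, this follows from $\Phi\le x_{n+1}-1/x_1+\sum_{i=2}^nx_i$. Otherwise $x_1$ has a positive limit and some $\log x_i\to-\infty$. Thus $\Phi$ has exactly one zero on the half-line, and the intersection is transversal.

*Surface 2.* Put $a=\sqrt{(1+\alpha)/(1-\alpha)}$ and $b=a-1/a>0$. Take
$$\gamma(u)=(0,e^{au},e^{-u/a}),\qquad E=(1,0,0).$$
Then $\gamma''=b\gamma'+\gamma$ and $\delta=(a+1/a)e^{bu}$. So row 3 applies, with $g=du^2$ and the harmonic function $\tau_0=bu+\mathrm{const}$. It gives
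$$x=(\sinh t,\ e^{au}\cosh t,\ e^{-u/a}\cosh t).$$
This parametrizes surface 2 bijectively, because $(1-\alpha)a=(1+\alpha)/a$. By the lemma the surface is hyperbolic and extremal. Its metric $dt^2+\cosh^2t\,du^2$ is complete with curvature $-r''/r=-1$, and $|T|=b/(2\cosh t)$.

Take $v=(0,1,1)$. Each line parallel to $v$ meets $\{x_2,x_3>0\}$ in a half-line. On it, $x_1$ is constant and $x_2^{1-\alpha}x_3^{1+\alpha}$ increases from $0$ to $\infty$ with positive derivative. It therefore takes the value $1+x_1^2$ exactly once, transversally. ∎

## 5. By-products

Nothing in this section is needed for Theorems A–C.

### The five Bernstein problems in every dimension

The problems of [4], as listed in [5, §5], concern centroaffine extremal hypersurfaces. "Complete" means complete in either sense.

- **I.** Does completeness force $T$ to be parallel?
- **II.** Are there hyperbolic entire graphs besides the examples in [4], all of which have parallel $T$?
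- **III.** Are there centroaffine complete examples that are not entire graphs?
- **IV.** Are there complete examples with nonconstant $|T|$?
- **V.** Are there complete elliptic examples other than ellipsoids?

The single function $f=-\sum\log\xi_i$ answers all five, for every $n\ge2$.

Row 2 turns it into the entire graph (8), which is complete in both senses and has nonconstant $|T|$. So the answer to I is no, and the answers to II and IV are yes.

Row 1, the construction of [3], turns it into a noncompact elliptic extremal hypersurface with complete flat metric. This hypersurface omits the origin but approaches it as $t\to-\infty$. It is therefore not closed, and so is not an entire graph. The answers to III and V are yes.

### Hyperbolic extremal surfaces maximize area

Stability of these surfaces is stated without proof in [5, Proposition 3.1]. The argument of Section 2 gives a global statement (compare [2] for affine spheres).

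**Proposition D.** *Let $x$ be a hyperbolic centroaffine extremal immersion of a compact connected surface $M$ with nonempty boundary. Let $\tilde x=e^\varphi x$ be hyperbolic, with $\varphi$ clamped, and let $\mu_1,\mu_2$ be the eigenvalues of $\tilde h$ relative to $h$. Then*
$$V(x)-V(\tilde x)=\frac12\int_M\Big[\big(\sqrt{\mu_1}-\sqrt{\mu_2}\big)^2+|d\varphi|^2\Big]dV.$$
*In particular, $x$ is the unique maximizer among these surfaces, and its second variation is negative definite.*

*Proof.* Modulo the tangent space of $\tilde x$ we have $\partial_ix\equiv-\varphi_ix$. Differentiating $e^\varphi x$ twice therefore gives
$$\tilde h_{ij}=h_{ij}+(\varphi_{ij}-\Gamma_{ij}^k\varphi_k)-\varphi_i\varphi_j.$$
By (1), the trace of the bracket is $\Delta\varphi-\langle d\tau,d\varphi\rangle$, which integrates to zero as in (2). Hence
$$V(x)=\frac12\int_M\big(\mu_1+\mu_2+|d\varphi|^2\big)\,dV.$$
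Subtract $V(\tilde x)=\int_M\sqrt{\mu_1\mu_2}\,dV$ to get the identity. For a variation $e^{\varphi_s}x$ with $\varphi_0=0$, it gives $V''(0)\le-\int_M|d\dot\varphi|^2dV$. ∎

### Theorem A fails in higher dimensions

**Proposition E.** *For every $n\ge3$, the Calabi extremal graph of $f=-\sum_{i=1}^n\log x_i$ has a compactly supported variation with $V''(0)>0$.*

*Proof.* Put $x_i=e^{u_i}$, so that $h=\sum du_i^2$ and $\tau=\sum u_i$. In the orthonormal frame $\partial_{u_i}$, the Hessian $D_x^2\varphi$ has entries $S_{ij}=\varphi_{u_iu_j}-\delta_{ij}\varphi_{u_i}$. The area element of $f+s\varphi$ is $\sqrt{\det(I+sS)}\,du$, so
$$4V''(0)=\int\big[(\operatorname{tr}S)^2-2|S|^2\big]\,du.$$

Choose orthonormal linear coordinates $(z,w)\in\mathbb R\times\mathbb R^{n-1}$ with $z=n^{-1/2}\sum u_i$. For $\varphi(u)=\psi(\varepsilon u)$ with $\psi\in C_c^\infty(\mathbb R^n)$, we get
$$4\varepsilon^{n-2}V''(0)=\int\big[(n-2)\psi_z^2-2|d_w\psi|^2\big]\,dz\,dw+O(\varepsilon).$$
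Take $\psi(z,w)=\chi(z,w/L)$ with $0\ne\chi\in C_c^\infty(\mathbb R^n)$. Since $n\ge3$, the integral is positive for large $L$. Fix such an $L$ and take $\varepsilon$ small. ∎

## References

1. E. Calabi, *Hypersurfaces with maximal affinely invariant area*, Amer. J. Math. 104 (1982), 91–126.
2. D. J. F. Fox, *Covolume products of invariant convex bodies and hyperbolic affine spheres*, arXiv:2611.36372.
3. Lei, Xu and Zhao, the paper introducing the type II Calabi product, cited here through [5, §5] and [7, §1].
4. A.-M. Li, H. Li and U. Simon, *Centroaffine Bernstein problems*, Differential Geom. Appl. 20 (2004), 331–356.
5. Y. Sun, C. Xing and R. Xu, *Calabi affine maximal surfaces and centroaffine Bernstein problems*, arXiv:2601.10125.
6. Y. Sun, C. Xing and R. Xu, *A sharp Bernstein theorem for affine maximal type surfaces*, arXiv:2611.05891.
7. C. Xing, Y. Sun and R. Xu, *Complete centroaffine extremal hypersurfaces and centroaffine Bernstein conjecture*, arXiv:2610.09332.
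8. N. S. Trudinger and X.-J. Wang, *The affine Plateau problem*, J. Amer. Math. Soc. 18 (2005), 253–289.
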